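\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathptmx}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lS}{\underline{S}}
\newcommand{\uS}{\overline{S}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of multifractal regularity]{A short proof of the
multifractal formalism and its regularity for conformal iterated function
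systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C45; Secondary 37D35, 28A80}

\begin{abstract}
Jaerisch and Kesseb\"ohmer proved that the multifractal spectrum of a H\"older
potential on an infinite conformal iterated function system is the Legendre
transform of a free energy function, and that it is continuous under regular
convergence. We give a short elementary proof of these theorems. We split the
partition function according to the sign of a Birkhoff sum. Since the real line
is connected, both parts are large for a common parameter, and switching between
them yields a Cantor set of the required dimension inside the level set. The
proof needs neither the formalism for finite systems nor Gibbs measures,
ergodic theorems or convergence theorems for Legendre transforms.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

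Multifractal analysis measures the sets on which an asymptotic quantity takes a
prescribed value; see \cite{Pes97} for the classical theory. Our setting is a
conformal iterated function system (cIFS) $\Phi=(\phi_e:X\to X)_{e\in I}$ with a
finite or infinite alphabet $I\subset\N$, coding map $\pi:I^\N\to X$ and shift
$\sigma$, together with a possibly unbounded H\"older potential
$\psi:I^\N\to\R$ (see Section~\ref{sec:prelim}). Write
$S_k\psi:=\sum_{j<k}\psi\circ\sigma^j$ and
$\phi_\omega:=\phi_{\omega_1}\circ\dots\circ\phi_{\omega_k}$ for
$\omega\in I^k$. The level sets and the spectrum are
\[
\F_\alpha:=\pi\Bigl\{\tau\in I^\N:\lim_{k\to\infty}
\frac{S_k\psi(\tau)}{\log\|\phi_{\tau|_k}'\|}=\alpha\Bigr\},
\qquad f(\alpha):=\dim_H\F_\alpha,
\]
where $\|\cdot\|$ is the supremum norm on $X$. Let
$\zeta(\tau):=\log|\phi_{\tau_1}'(\pi(\sigma\tau))|$ be the geometric potential
and $\P$ the topological pressure. For infinite systems the pressure need not
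have a zero, and Jaerisch and Kesseb\"ohmer \cite{JK11} therefore work with the
following function.

\begin{defn}
The \emph{free energy function} of $(\Phi,\psi)$ is
\[
t(\beta):=\inf\{s\in\R:\P(s\zeta+\beta\psi)\le0\},\qquad\beta\in\R .
\]
\end{defn}

This function is convex, and its Legendre transform $t^*$ satisfies
$-t^*(-\alpha)=\inf_\beta\{t(\beta)+\alpha\beta\}$. With
$\dom t:=\{t<\infty\}$ and the one-sided derivatives $t^\pm$, put
\[
\alpha_-:=\inf\{-t^-(x):x\in\Int\dom t\},\qquad
\alpha_+:=\sup\{-t^+(x):x\in\Int\dom t\}.
\]

Given $\alpha$, we call a word $\omega\in I^k$ \emph{positive} if the infimum of
$S_k(\psi-\alpha\zeta)$ over the cylinder $[\omega]$ is positive, and
\emph{negative} if its supremum is negative. Let $J$ be the set of $\alpha\in\R$
for which words of both kinds exist, and let
\[
\B_\alpha:=\pi\bigl\{\tau\in I^\N:\sup_k|S_k(\psi-\alpha\zeta)(\tau)|<\infty\bigr\}
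\subset\F_\alpha .
\]
The first theorem contains \cite[Theorem 1.2]{JK11}.

\begin{thm}\label{thm:formalism}
The bound $f(\alpha)\le\max\{-t^*(-\alpha),0\}$ holds for all $\alpha\in\R$.
Moreover $(\alpha_-,\alpha_+)\subset J$, and for every $\alpha\in J$,
\[
f(\alpha)=\dim_H\B_\alpha=-t^*(-\alpha).
\]
\end{thm}

Next, let $\Phi^n=(\phi^n_e)_{e\in I_n}$ be cIFS on $X$ with $I_n\subset I$, and
let $\psi^n:I_n^\N\to\R$ be H\"older potentials. Objects belonging to
$(\Phi^n,\psi^n)$ carry the index $n$. The following notions come from
\cite{JK11}, which builds on work of Roy and Urba\'nski \cite{RU05}.

\begin{defn}\label{def:conv}
The pairs $(\Phi^n,\psi^n)$ converge \emph{pointwise} to $(\Phi,\psi)$ if each
$e\in I$ lies in $I_n$ for all large $n$ and
\[
\|\phi^n_e-\phi_e\|+\|(\phi^n_e)'-\phi_e'\|
+\sup_{[e]\cap I_n^\N}|\psi^n-\psi|\longrightarrow0 .
\]
They converge \emph{regularly} if, in addition, whenever
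$\P(s\zeta+\beta\psi)<\infty$ there are $k\in\N$ and $C>0$ with
\begin{equation}\label{eq:regular}
\exp\sup_{[\omega]\cap I_n^\N}S_k(s\zeta^n+\beta\psi^n)
\le C\exp\sup_{[\omega]}S_k(s\zeta+\beta\psi)
\qquad(n\in\N,\ \omega\in I_n^k).
\end{equation}
\end{defn}

In \cite{JK11} the condition on the maps is expressed, equivalently, by a metric
$\rho$. The next two theorems contain \cite[Theorems 1.7 and 1.8]{JK11}.

\begin{thm}\label{thm:free}
Under regular convergence, $t_n(\beta)\to t(\beta)$ for every $\beta\in\R$.
\end{thm}

\begin{thm}\label{thm:regularity}
Suppose that $(\Phi^n,\psi^n)$ converges regularly to $(\Phi,\psi)$.
\begin{enumerate}
\item Let $\alpha\in J$, for instance $\alpha\in(\alpha_-,\alpha_+)$. Then
$f_n(\alpha)=-t_n^*(-\alpha)$ for all large $n$, and these numbers converge to
$f(\alpha)=-t^*(-\alpha)$.
\item We have $\limsup_n\alpha_-^n\le\alpha_-$ and
$\alpha_+\le\liminf_n\alpha_+^n$. If $\Int\dom t\ne\emptyset$, then
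$\alpha_-\le\alpha_+$.
\item If $\sup\dom t=+\infty$, then $\liminf_n\alpha_-^n\ge\alpha_-$. If
$\inf\dom t=-\infty$, then $\limsup_n\alpha_+^n\le\alpha_+$.
\end{enumerate}
\end{thm}

The proviso in (2) is implicit in \cite{JK11}. The following example shows that
it is needed, and also that $J$ can be larger than $(\alpha_-,\alpha_+)$.

\begin{example}[L\"uroth system]
Let $\phi_e(x):=(x+e)/(e(e+1))$ on $[0,1]$ for $e\in\N$, and let
$\psi(\tau):=(-1)^{\tau_1}\tau_1$. Then $t(0)=1$ and $t(\beta)=\infty$ for
$\beta\ne0$, so $\alpha_-=+\infty$ and $\alpha_+=-\infty$. For any $\alpha$,
large even letters are positive and large odd letters are negative. Hence $J=\R$
and $f\equiv1$.
\end{example}

\subsection*{Earlier work and the method of proof}
The proof in \cite{JK11} exhausts $\Phi$ by finite subsystems. It quotes the
multifractal formalism for these, which rests on Gibbs measures, the
differentiability of the pressure and the ergodic theorem \cite{Pes97}. It then
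passes to the limit using convergence theorems for Legendre transforms
\cite{SW77} and for subdifferentials. The same method is applied to graph
directed systems in \cite{JKM16}. Iommi and Jordan \cite{IJ15} treat general
quotients of Birkhoff sums for countable Markov interval maps by a conditional
variational principle. For self-similar measures with finitely many maps, Rutar
\cite{Rut23} gives a self-contained account based on Lagrange duality and the
method of types.

Our contribution is the proof, which treats finite and infinite alphabets alike.
From outside it takes only the basic distortion estimates for cIFS and the mass
distribution principle. For $s<-t^*(-\alpha)$ we find one finite set of positive
words and one of negative words, each of weight greater than $1$ for the same
potential $s\zeta+\beta(\psi-\alpha\zeta)$. This alone forces $f(\alpha)\ge s$.
It is also a finite amount of data that survives perturbation, which gives the
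lower bound in Theorem~\ref{thm:regularity}(1).

Keeping a Birkhoff sum bounded by switching between blocks of opposite signs is
a known device; see the flip-flop families of Bochi, Bonatti and D\'\i az
\cite{BBD16} and the discussion of the H\"older case there. Points whose Birkhoff
sums stay close to the mean were studied by Fan and Schmeling \cite{FS03}. For
finite alphabets, results of the type $\dim_H\B_\alpha=f(\alpha)$ are due to
Gr\"oger, Jaerisch and Kesseb\"ohmer \cite{GJK19} and to Liu \cite{Liu23}. The
covering argument for the upper bound is standard. Section~\ref{sec:free} follows
the outline of \cite[Lemmas 2.6 and 3.2]{JK11}, shortened by Fatou's lemma. The
step for which we know no precedent is the connectedness argument in
Lemma~\ref{lem:exist}. It plays the part of the lower bound in Cram\'er's
theorem, of which Cerf and Petit \cite{CP11} gave a different short proof.

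Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:free} proves
Theorem~\ref{thm:free}. Section~\ref{sec:words}, which does not depend on
Section~\ref{sec:free}, contains the main argument. Theorems~\ref{thm:formalism}
and~\ref{thm:regularity} are deduced in Section~\ref{sec:spectrum}.

\section{Preliminaries}\label{sec:prelim}

We use the term cIFS in the sense of \cite{MU03,JK11}. Thus $X\subset\R^D$ is
compact and connected, is the closure of its interior, and satisfies the cone
condition. The contractions $\phi_e:X\to X$ extend to conformal $C^1$
diffeomorphisms of a common connected open neighbourhood of $X$ into itself, the
functions $\log|\phi_e'|$ are uniformly H\"older continuous, and
$\lambda:=\sup_e\|\phi_e'\|<1$. The sets $\phi_e(\Int X)$ are pairwise disjoint
(\emph{open set condition}). The coding map is given by
$\{\pi(\tau)\}=\bigcap_k\phi_{\tau|_k}(X)$. We write $I^*:=\bigcup_{k\ge1}I^k$,
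and $[\omega]\subset I^\N$ for the set of sequences beginning with
$\omega\in I^*$.

By the standard distortion estimates \cite[Section 4.1]{MU03}, there is $K\ge1$
such that
\begin{equation}\label{eq:dist}
\|\phi_\omega'\|\le K|\phi_\omega'(x)|,\qquad
\diam\phi_\omega(X)\le K\|\phi_\omega'\|\qquad(\omega\in I^*,\ x\in X).
\end{equation}
The chain rule gives $S_k\zeta(\tau)=\log|\phi_{\tau|_k}'(\pi(\sigma^k\tau))|$,
so
\begin{equation}\label{eq:zeta}
\e^{S_k\zeta(\tau)}\le\|\phi_{\tau|_k}'\|\le K\e^{S_k\zeta(\tau)},
\qquad S_k\zeta(\tau)\le k\log\lambda .
\end{equation}
H\"older continuity of $\psi$ means that, for some $c,\theta>0$, we have
$|\psi(\tau)-\psi(\eta)|\le c\e^{-\theta k}$ whenever $\tau$ and $\eta$ share
their first $k\ge1$ letters.

Let $G$ be a linear combination of $\zeta$ and $\psi$. For $\omega\in I^*$ and
$A\subset I^k$ put
\[
\lS_\omega G:=\inf_{[\omega]}S_{|\omega|}G,\qquad
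\uS_\omega G:=\sup_{[\omega]}S_{|\omega|}G,
\]
\[
W_A(G):=\sum_{\omega\in A}\e^{\lS_\omega G},\qquad
Z_k(G):=\sum_{\omega\in I^k}\e^{\uS_\omega G}.
\]
Under concatenation of words, $\lS$ is superadditive and $\uS$ is subadditive.
By \eqref{eq:zeta} and H\"older continuity,
\[
L_G:=\sup_{\omega\in I^*}\bigl(\uS_\omega G-\lS_\omega G\bigr)<\infty .
\]
The \emph{pressure} is
$\P(G):=\lim_k\frac1k\log Z_k(G)=\inf_k\frac1k\log Z_k(G)$, possibly $+\infty$.
Let $A^m$ be the set of concatenations of $m$ words from $A$. Since
$W_A(G)^m\le W_{A^m}(G)\le Z_{km}(G)$, we have
\begin{equation}\label{eq:sandwich}
W_A(G)\le\e^{k\P(G)}\le Z_k(G)\le\e^{L_G}W_{I^k}(G)\qquad(A\subset I^k).
\end{equation}

The definition of $t$ and the bound $\zeta\le\log\lambda<0$ show that
\begin{equation}\label{eq:sign}
\P(s\zeta+\beta\psi)>0\ \text{ for }s<t(\beta),\qquad
\P(s\zeta+\beta\psi)<0\ \text{ for }s>t(\beta).
\end{equation}
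Taking a single letter for $A$ in \eqref{eq:sandwich} and letting $s\to-\infty$
gives $t>-\infty$. By H\"older's inequality $\P$ is convex. Hence so is the set
$\{(s,\beta):\P(s\zeta+\beta\psi)\le0\}$, and therefore $t$ is convex.

\section{Regularity of the free energy function}\label{sec:free}

Fix $s,\beta\in\R$ and write $G:=s\zeta+\beta\psi$ and
$G^n:=s\zeta^n+\beta\psi^n$. All quantities attached to $G^n$ are formed in
$I_n^\N$.

\begin{lem}\label{lem:stable}
Assume pointwise convergence and let $M_G:=|s|\log K+1$. For each
$\omega\in I^*$ and all sufficiently large $n$, we have $\omega\in I_n^*$ and
\[
\lS_\omega G-M_G\le\lS_\omega G^n\le\uS_\omega G^n\le\uS_\omega G+M_G .
\]
\end{lem}

\begin{proof}
Let $k:=|\omega|$. By Definition~\ref{def:conv}, $S_k\psi^n-S_k\psi\to0$
uniformly on $[\omega]\cap I_n^\N$. The functions $\phi_e$ and $\log|\phi_e'|$
are uniformly continuous on $X$, so the chain rule gives
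$\log|(\phi_\omega^n)'|\to\log|\phi_\omega'|$ uniformly on $X$. For
$\tau\in[\omega]\cap I_n^\N$, the numbers $S_k\zeta^n(\tau)$ and $S_k\zeta(\tau)$
are values of $\log|(\phi_\omega^n)'|$ and $\log|\phi_\omega'|$ at two points of
$X$. By \eqref{eq:dist} they differ by at most $\log K+o(1)$, uniformly in
$\tau$. Thus $|S_kG^n-S_kG|\le M_G$ on $[\omega]\cap I_n^\N$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $s<t(\beta)$. Then $\P(G)>0$, so by \eqref{eq:sandwich} there are $k$ and a
finite $A\subset I^k$ with $W_A(G)>\e^{M_G}$. For large $n$,
Lemma~\ref{lem:stable} gives $W_A(G^n)>1$. Hence $\P(G^n)>0$ and
$t_n(\beta)\ge s$.

Let $s>t(\beta)$, so that $\P(G)<0$. Take $k$ and $C$ from \eqref{eq:regular},
and choose $m$ with $Z_{km}(G)<\e^{-M_G}$. The term of $Z_{km}(G^n)$ indexed by
$\omega^1\cdots\omega^m$, where $\omega^i\in I_n^k$, is at most
$C^m\prod_i\exp\uS_{\omega^i}G$. This bound does not depend on $n$. Its sum over
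$I^{km}$ is $C^mZ_k(G)^m$, which is finite because
$Z_k(G)\le\e^{L_G+k\P(G)}$ by \eqref{eq:sandwich}. The reverse Fatou lemma and
Lemma~\ref{lem:stable} now give
\[
\limsup_nZ_{km}(G^n)\le\e^{M_G}Z_{km}(G)<1 .
\]
So for large $n$ we have $\P(G^n)<0$ and $t_n(\beta)\le s$.
\end{proof}

\section{Positive and negative words}\label{sec:words}

Fix $\alpha\in\R$ and put
\[
g:=\psi-\alpha\zeta,\qquad h(\beta):=t(\beta)+\alpha\beta .
\]
Then $\inf h=-t^*(-\alpha)$. A word $\omega$ is positive if $\lS_\omega g>0$ and
negative if $\uS_\omega g<0$. Since
$s\zeta+\beta g=(s-\alpha\beta)\zeta+\beta\psi$, the function $h$ is the free
energy of $(\Phi,g)$, and \eqref{eq:sign} holds with $(g,h)$ in place of
$(\psi,t)$.

\begin{lem}\label{lem:signs}
If there is a positive word, then $h\ge0$ on $[0,\infty)$; if there is none, then
$\alpha\le\alpha_-$. If there is a negative word, then $h\ge0$ on $(-\infty,0]$;
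if there is none, then $\alpha\ge\alpha_+$.
\end{lem}

\begin{proof}
If $u$ is positive and $\beta\ge0$, then $W_{\{u\}}(\beta g)\ge1$. So
$\P(\beta g)\ge0$ by \eqref{eq:sandwich}, and $h(\beta)\ge0$ by \eqref{eq:sign}.
If no word is positive, then $S_kg\le L_g$ everywhere for all $k$. Hence
$\P(s\zeta+\beta g)$ is non-increasing in $\beta$, and so is $h$. This gives
$t^-+\alpha\le0$ on $\Int\dom t$, that is, $\alpha\le\alpha_-$. For negative
words, replace $(\psi,\alpha)$ by $(-\psi,-\alpha)$.
\end{proof}

\begin{defn}
A \emph{switching pair} for $(s,\beta)$ consists of a finite set
$A^+\subset I^{k_+}$ of positive words and a finite set $A^-\subset I^{k_-}$ of
negative words, for some $k_\pm\in\N$, such that
\[
W_{A^+}(s\zeta+\beta g)>1\qquad\text{and}\qquad W_{A^-}(s\zeta+\beta g)>1 .
\]
\end{defn}

\begin{lem}\label{lem:exist}
If $\alpha\in J$ and $s<\inf h$, then there is a switching pair for $(s,\beta)$
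for some $\beta\in\R$.
\end{lem}

\begin{proof}
Let $U^+$ be the set of $\beta$ such that $W_A(s\zeta+\beta g)>1$ for some finite
set $A$ of positive words of equal length. Define $U^-$ in the same way with
negative words. Both sets are open, because $W_A(s\zeta+\beta g)$ is continuous
in $\beta$ for finite $A$. Both are non-empty: take for $A$ a single positive or
negative word and let $\beta\to+\infty$ or $\beta\to-\infty$, respectively. We
claim that $U^+\cup U^-=\R$. As $\R$ is connected, the two sets then intersect,
which is the assertion.

A high power $u$ of a positive word satisfies $\lS_ug>L_g$. If a word $\omega$ is
not negative, then $\lS_\omega g\ge-L_g$, so $\omega u$ is positive. Suppose that
$\beta\notin U^+\cup U^-$, and put $G:=s\zeta+\beta g$. For each $k$, the
negative words contribute at most $1$ to $W_{I^k}(G)$, since $\beta\notin U^-$.
The other words $\omega\in I^k$ satisfy
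\[
\e^{\lS_uG}\sum_\omega\e^{\lS_\omega G}\le\sum_\omega\e^{\lS_{\omega u}G}\le1,
\]
since $\beta\notin U^+$. Thus $W_{I^k}(G)\le1+\e^{-\lS_uG}$ for all $k$, and
$\P(G)\le0$ by \eqref{eq:sandwich}. This contradicts $s<h(\beta)$.
\end{proof}

\begin{lem}\label{lem:cantor}
If there is a switching pair $A^\pm$ for $(s,\beta)$, then
$\B_\alpha\ne\emptyset$ and $\dim_H\B_\alpha\ge s$.
\end{lem}

\begin{proof}
Put $G:=s\zeta+\beta g$. We build a random sequence
$\tau=\omega^1\omega^2\cdots$ block by block. Let $v_j:=\omega^1\cdots\omega^j$,
where the empty word $v_0$ counts as not positive and $\phi_{v_0}$ is the
identity. Given $v_j$, let $A:=A^-$ if $v_j$ is positive and $A:=A^+$ otherwise,
and choose $\omega^{j+1}=\omega\in A$ with probability
$\e^{\lS_\omega G}/W_A(G)$. Let $E$ be the compact set of possible outcomes and
$\mu$ the law of $\tau$. The length of each block is determined by the preceding
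ones, so an outcome determines its blocks.

\emph{The sums stay bounded.} Let $R$ be a bound for $|S_{|\omega|}g|$ on
$[\omega]$ for all $\omega\in A^+\cup A^-$. For $\tau\in E$ put
$x_j:=S_{|v_j|}g(\tau)$, so that $x_0=0$ and $|x_{j+1}-x_j|\le R$. If $x_j>L_g$,
then $v_j$ is positive and $x_{j+1}<x_j$. If $x_j\le0$, then $v_j$ is not
positive and $x_{j+1}>x_j$. By induction, $|x_j|\le L_g+R$ for all $j$. As the
blocks come from a finite set, $S_kg(\tau)$ is bounded in $k$. Hence
$\pi(E)\subset\B_\alpha$, and we may now assume that $s>0$. Since
$W_{A^\pm}(G)>1$, we obtain from \eqref{eq:zeta} that
\begin{equation}\label{eq:mass}
\mu[v_j]\le\prod_{i\le j}\e^{\lS_{\omega^i}G}
\le\e^{sS_{|v_j|}\zeta(\tau)+\beta x_j}\le C_0\|\phi_{v_j}'\|^s,
\qquad C_0:=\e^{|\beta|(L_g+R)}.
\end{equation}

\emph{The measure of a ball.} Let $x\in\R^D$ and $0<r<1$. Stop each outcome at
the first $v_j$ with $\|\phi_{v_j}'\|\le r$. The cylinders of the stopped words
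cover $E$, and no stopped word is a prefix of another. By the open set condition,
the sets $\phi_v(\Int X)$ with $v$ stopped are pairwise disjoint. For a stopped
word $v=v_j$ we have $\|\phi_{v_{j-1}}'\|>r$, so \eqref{eq:dist} gives
\[
|\phi_v'|\ge c_0r\ \text{ on }X,\qquad
c_0:=K^{-1}\min_{\omega\in A^+\cup A^-}\inf_X|\phi_\omega'|>0 .
\]
Thus $\phi_v(\Int X)$ has volume at least $(c_0r)^D\vol(\Int X)$. If $\phi_v(X)$
meets $B(x,r)$, then it lies in $B(x,(K+1)r)$ by \eqref{eq:dist}. Comparing
volumes, this happens for at most $N$ stopped words, where $N$ does not depend on
$x$ or $r$. By \eqref{eq:mass},
\[
\mu\bigl(\pi^{-1}B(x,r)\bigr)\le NC_0r^s .
\]
The mass distribution principle \cite[Section 4.1]{Fal03} states that a set
carrying a probability measure with such a bound on all small balls has Hausdorff
dimension at least $s$. So $\dim_H\pi(E)\ge s$.
\end{proof}

\section{Regularity of the multifractal spectrum}\label{sec:spectrum}

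We keep the notation $g$ and $h$, and write $g^n$ and $h_n$ for their analogues
for $(\Phi^n,\psi^n)$. By \eqref{eq:zeta}, the limit in the definition of
$\F_\alpha$ exists and equals $\alpha$ if and only if
\begin{equation}\label{eq:level}
S_kg(\tau)/S_k\zeta(\tau)\longrightarrow0 .
\end{equation}
In particular $\B_\alpha\subset\F_\alpha$, as stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:formalism}]
Let $s>\max\{\inf h,0\}$. Choose $\beta$ and $\varepsilon>0$ with
$h(\beta)<s-\varepsilon$. Then $G:=(s-\varepsilon)\zeta+\beta g$ has negative
pressure. If $\tau$ satisfies \eqref{eq:level}, then
$sS_k\zeta(\tau)\le S_kG(\tau)$ for all large $k$. By \eqref{eq:dist} and
\eqref{eq:zeta}, all sufficiently long prefixes $\omega$ of $\tau$ therefore
satisfy
\[
(\diam\phi_\omega(X))^s\le K^{2s}\e^{\uS_\omega G}.
\]
For every $m$, the sets $\phi_\omega(X)$ with $|\omega|\ge m$ that satisfy this
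inequality cover $\F_\alpha$. The $s$-th powers of their diameters sum to at most
$K^{2s}\sum_{k\ge m}Z_k(G)$, which tends to $0$ as $m\to\infty$. Hence
$f(\alpha)\le s$, and the upper bound follows.

Lemma~\ref{lem:signs} shows that $(\alpha_-,\alpha_+)\subset J$ and that
$\inf h\ge0$ for $\alpha\in J$. For such $\alpha$, Lemmas~\ref{lem:exist}
and~\ref{lem:cantor} and the upper bound give
\[
\inf h\le\dim_H\B_\alpha\le f(\alpha)\le\inf h .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
(1) Let $s<\inf h=f(\alpha)$. By Lemma~\ref{lem:exist} there is a switching pair
$A^\pm$ for some $(s,\beta)$. Put $G:=s\zeta+\beta g$. After replacing $A^\pm$ by
$(A^\pm)^m$ with $m$ large, we have
\[
\lS_\omega g>M_g\ \ (\omega\in A^+),\qquad
\uS_\omega g<-M_g\ \ (\omega\in A^-),\qquad W_{A^\pm}(G)>\e^{M_G},
\]
with the constants of Lemma~\ref{lem:stable}. By that lemma, for all large $n$
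the finite sets $A^\pm$ also form a switching pair for $(s,\beta)$ in the system
$(\Phi^n,\psi^n)$. For these $n$ we have $\alpha\in J_n$, so
Theorem~\ref{thm:formalism} and Lemma~\ref{lem:cantor} give
$\inf h_n=f_n(\alpha)\ge s$. Conversely, Theorem~\ref{thm:free} gives
$\limsup_n\inf h_n\le\lim_nh_n(\gamma)=h(\gamma)$ for every $\gamma\in\R$.
Together these show that $\inf h_n\to\inf h$.

In (2) and (3) it suffices to treat $\alpha_-$, because changing the sign of all
potentials turns $\alpha_\pm$ into $-\alpha_\mp$.

(2) There is nothing to prove if $\Int\dom t=\emptyset$. Otherwise take $y<x<z$
in $\Int\dom t$. By convexity,
$\alpha_-\le-t^-(x)\le-t^+(y)\le\alpha_+$. For large $n$, the function $t_n$ is
finite at $y$ and $z$ by Theorem~\ref{thm:free}. So $x\in\Int\dom t_n$ and
\[
\alpha_-^n\le-t_n^-(x)\le-\frac{t_n(x)-t_n(y)}{x-y}
\longrightarrow-\frac{t(x)-t(y)}{x-y}.
\]
Letting $y\uparrow x$ and taking the infimum over $x$ gives
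$\limsup_n\alpha_-^n\le\alpha_-$.

(3) Let $\sup\dom t=+\infty$ and $\alpha<\alpha_-$. On a half-line
$(x_0,\infty)$ the function $h$ is finite and has slope at most
$\alpha-\alpha_-<0$. So $h(\gamma)<0$ for some $\gamma>0$, and by
Theorem~\ref{thm:free} also $h_n(\gamma)<0$ for large $n$. For these $n$,
Lemma~\ref{lem:signs} shows first that no word is positive for $g^n$, and then
that $\alpha\le\alpha_-^n$. Hence $\liminf_n\alpha_-^n\ge\alpha_-$.
\end{proof}

\begin{rem}
The set $J$ is the interior of $\{\alpha:\F_\alpha\ne\emptyset\}$. Indeed, $J$ is
open, and $\F_\alpha\ne\emptyset$ for $\alpha\in J$ by the three lemmas of
Section~\ref{sec:words}. If no word is positive at $\alpha$, then $S_kg\le L_g$
for all $k$, so $\F_{\alpha'}=\emptyset$ for all $\alpha'<\alpha$. In the same
way, if no word is negative, then $\F_{\alpha'}=\emptyset$ for all
$\alpha'>\alpha$.
\end{rem}

\end{document}
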